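\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{Note}{Remark}

\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title[Completeness for the complex Airy operator]
{A short proof of completeness for the complex Airy operator on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savchuk and Shkalikov proved that the eigenfunctions of the Dirichlet operator
$\Lc=-d^2/dx^2+cx$ on the half-line are complete and minimal when
$|\arg c|<5\pi/6$. We give a short proof of their theorem. The decaying
solution is written as a superposition of exponentials over one fixed contour,
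and the decisive estimate reduces to maximizing a real cubic polynomial. The
method also covers the limiting case $|\arg c|=5\pi/6$.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the operator
\[
\Lc=-\frac{d^2}{dx^2}+cx,\qquad c\in\bC\setminus(-\infty,0],
\]
in $L_2(\bR_+)$ with the boundary condition $y(0)=0$. Its eigenvalues are
simple (Proposition~1). Our purpose is a short proof of Theorem~1, which is due
to Savchuk and Shkalikov \cite{SS}: {\sl if $|\arg c|<5\pi/6$, then the
eigenfunctions of $\Lc$ form a complete and minimal system in $L_2(\bR_+)$.}
A supplement to the proof gives Theorem~2: {\sl the same is true for
$|\arg c|=5\pi/6$.} This limiting case is not covered by the papers cited below.

In the smaller range $|\arg c|<2\pi/3$, completeness follows from the resolvent
methods of Keldysh \cite{Ke} and Lidskii \cite{Li}; see \cite[Theorem~2]{SS} and
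\cite{AH}, and also \cite{GHH} for $c=i$. To go further, Savchuk and Shkalikov
use a method of Levinson. A function $f$ annihilating the eigenfunctions gives
rise to the entire function
\[
F(w)=\frac1{\Ai(w)}\int_0^\infty \Ai(w+c^{1/3}x)f(x)\,dx,
\]
and the Phragm\'en--Lindel\"of principle applies once $F$ is bounded on enough
rays. The difficulty is that on one of these rays $|\Ai(w+c^{1/3}x)|$ has a large
second maximum in $x$. In \cite{SS} the exponent in the asymptotics of $\Ai$ is
followed across its branch cut, this maximum is computed, and the admissible rays
are described by the root of a transcendental equation. Tumanov \cite{T1,T2}
extended the approach to the potentials $cx^\alpha$, $0<\alpha<2$, using WKB
asymptotics along paths in the complex plane. His angle is also determined by a
transcendental equation.

We keep the scheme of \cite{SS}: the function $F$, the Phragm\'en--Lindel\"of
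argument and the final passage through moments come from there. What changes is
the central estimate. Airy's integral, taken over one fixed pair of rays,
expresses $\Ai(w+c^{1/3}x)$ through the exponentials $e^{-c^{1/3}tx}$, and the
triangle inequality in $L_2$ then removes the variable $x$ altogether. The bound
$5\pi/6$ is just the condition for these exponentials to decay. The choice of
contour is suggested by the classical saddle-point method. It is adapted to the
ray $\arg w=-8\pi/9$, the limiting position of the critical ray in \cite{SS}.
The same inequality gives the order of $F$. We use neither the resolvent, nor the
adjoint operator, nor a second solution of Airy's equation.

Other boundary conditions at the origin are treated in the closing remark.

\section{The operator $\Lc$ and its eigenfunctions}

The operator $\Lc$ acts by the expression $l(y)=-y''+cxy$ on the domain
\[
\Dom(\Lc)=\{y\in L_2(\bR_+):\ y\in W^2_{2,loc}[0,\infty),\
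l(y)\in L_2(\bR_+),\ y(0)=0\}.
\]
Throughout, powers take their principal values, $\|\cdot\|$ is the norm of
$L_2(\bR_+)$, and $C$ stands for various positive constants.

We use the following textbook facts \cite[\S\S 9.5, 9.7, 9.9]{DLMF}. The Airy
function $\Ai$ is entire of order $3/2$ and satisfies $\Ai''(z)=z\Ai(z)$. Its
zeros $a_1,a_2,\dots$ are negative and simple. As $z\to\infty$, uniformly in each
sector $|\arg z|\le\pi-\eps$,
\begin{equation}\label{eq:as}
\Ai(z)\sim\frac{z^{-1/4}}{2\sqrt\pi}\,e^{-\frac23z^{3/2}},\qquad
\frac{\Ai'(z)}{\Ai(z)}\sim-z^{1/2}.
\end{equation}
Finally, for all $z\in\bC$,
\begin{equation}\label{eq:int}
\Ai(z)=\frac1{2\pi i}\int_\Gamma e^{t^3/3-zt}\,dt .
\end{equation}
Here $\Gamma$ comes from infinity to $0$ along any ray with
$-\pi/2<\arg t<-\pi/6$ and leaves along any ray with $\pi/6<\arg t<\pi/2$. (The
usual rays $\arg t=\pm\pi/3$ may be turned by Cauchy's theorem, since
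$\re t^3<0$ in these sectors.)

Put
\[
\omega=c^{1/3},\qquad \theta=\arg\omega,\qquad u_w(x)=\Ai(w+\omega x),\quad w\in\bC .
\]
Then $l(u_w)=-\omega^2w\,u_w$. Since $|\theta|<\pi/3$, it follows from
\eqref{eq:as} that $u_w$ and $u_w'$ are $O(e^{-Nx})$ as $x\to+\infty$ for every
$N$, locally uniformly in $w$.

\begin{Proposition}\label{pr:eig}
The eigenvalues of $\Lc$ are $\lambda_n=-\omega^2a_n$. They are algebraically
simple, and the eigenfunctions $y_n=u_{a_n}$ satisfy
\begin{equation}\label{eq:bi}
\int_0^\infty y_my_n\,dx=\omega^{-1}\Ai'(a_n)^2\,\delta_{mn}.
\end{equation}
In particular, the system $\{y_n\}$ is minimal.
\end{Proposition}

\begin{proof}
Let $y\in\Dom(\Lc)$, $\lambda=-\omega^2w$ and $W=u_w'y-u_wy'$. The derivative
$W'=u_w(l(y)-\lambda y)$ is integrable, so $W$ has a limit at infinity. This limit
is zero. Indeed, $(u_wy)'=2u_w'y-W$ with $u_w'y\in L_1$, so otherwise the
integrable function $u_wy$ would grow linearly. Hence
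\begin{equation}\label{eq:green}
\int_0^\infty u_w\,(\Lc y-\lambda y)\,dx=\Ai(w)\,y'(0).
\end{equation}
If $y$ is an eigenfunction for $\lambda$, then $y'(0)\ne0$, and so $\Ai(w)=0$.
Conversely, $y_n$ is an eigenfunction for $\lambda_n$, and the condition $y(0)=0$
makes it unique up to a factor. For $y=y_n$, formula \eqref{eq:green} reads
\[
\omega(w-a_n)\int_0^\infty u_wy_n\,dx=\Ai(w)\Ai'(a_n).
\]
Dividing by $w-a_n$ and letting $w\to a_m$ gives \eqref{eq:bi}. Finally, if
$\Lc y-\lambda_ny=y_n$, then \eqref{eq:green} with $w=a_n$ gives
$\int_0^\infty y_n^2\,dx=0$, contrary to \eqref{eq:bi}.
\end{proof}

\section*{Completeness for $|\arg c|<5\pi/6$}

We need two classical theorems \cite[Ch.~I, \S\S 9, 14]{Le}. First, if the quotient
of two entire functions of order at most $\rho$ is entire, then its order is at
most $\rho$. The second is the Phragm\'en--Lindel\"of principle: if a function is
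holomorphic and of order at most $\rho$ in a sector of opening less than
$\pi/\rho$, continuous up to the boundary, and bounded by $M$ on the sides, then
it is bounded by $M$ in the sector.

\begin{Theorem}\label{tm:main}
If $|\arg c|<5\pi/6$, then the system $\{y_n\}$ of eigenfunctions of $\Lc$ is
complete and minimal in $L_2(\bR_+)$.
\end{Theorem}

\begin{proof}
Minimality was proved above. Replacing $c$ by $\bar c$ conjugates the
eigenfunctions, so we may assume that $0\le\theta<5\pi/18$. Let $f\in L_2(\bR_+)$
satisfy $\int_0^\infty y_nf\,dx=0$ for all $n$. We must show that $f=0$. The
function $G(w)=\int_0^\infty u_wf\,dx$ is entire and vanishes at the zeros of
$\Ai$. Hence $F=G/\Ai$ is entire, and
\[
|F(w)|\le\|f\|\,\|u_w\|/|\Ai(w)|.
\]
We estimate $F$ on one ray and in one sector, deduce that $F\equiv0$, and then
recover $f$.

\medskip\noindent\textit{Step 1.}
Let $\Gamma$ consist of the rays $\arg t=-4\pi/9$ and $\arg t=2\pi/9$, and write
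$s=|t|$. By \eqref{eq:int},
\begin{equation}\label{eq:sup}
u_w(x)=\frac1{2\pi i}\int_\Gamma e^{t^3/3-wt}\,e^{-\omega tx}\,dt .
\end{equation}
Since $0\le\theta<5\pi/18$, we have $|\arg(\omega t)|<\pi/2$ on both rays. So the
norm of $x\mapsto e^{-\omega tx}$ is $(2\re(\omega t))^{-1/2}\le Cs^{-1/2}$. Also,
$\re t^3=-s^3/2$ on both rays. Suppose that $r\ge1$ and
\begin{equation}\label{eq:cond}
\re(wt)\ge-r^2s/2\quad\text{for all } t\in\Gamma .
\end{equation}
Then
\begin{equation}\label{eq:cubic}
\begin{split}
\re\Bigl(\frac{t^3}3-wt\Bigr)\le\frac{r^2s}2-\frac{s^3}6
&=\frac{r^3}3-\frac{(s-r)^2(s+2r)}6\\
&\le\frac{r^3}3-\frac{(s-r)^2}3 .
\end{split}
\end{equation}
Taking norms under the integral sign in \eqref{eq:sup}, we obtain
\begin{equation}\label{eq:key}
\|u_w\|\le Ce^{r^3/3}\int_0^\infty e^{-(s-r)^2/3}\,\frac{ds}{\sqrt s}
\le Cr^{-1/2}e^{r^3/3},
\end{equation}
with $C$ independent of $w$ and $r$. (The range $s<r/2$ contributes at most
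$\sqrt{2r}\,e^{-r^2/12}$ to the integral, and the rest at most $\sqrt{6\pi/r}$.)

We use \eqref{eq:key} twice. Condition \eqref{eq:cond} holds for every $w$ with
$r^2=2|w|$. Hence $G$, and with it $F$, has order at most $3/2$. Condition
\eqref{eq:cond} also holds for $w=r^2e^{-8\pi i/9}$, because then
$wt=r^2se^{\pm2\pi i/3}$ on $\Gamma$. For these $w$ we have $\re w^{3/2}=-r^3/2$,
and \eqref{eq:as} gives
\[
|\Ai(w)|\sim\frac1{2\sqrt\pi}\,r^{-1/2}e^{r^3/3},\qquad r\to\infty .
\]
This matches \eqref{eq:key}, so $F$ is bounded on the ray $\arg w=-8\pi/9$.

\medskip\noindent\textit{Step 2.}
Since $\theta<5\pi/18$, we can choose $\beta\in(4\pi/9,\pi/2)$ with
$\theta+\beta/2<\pi/2$. Let $S$ be the sector $|\arg z|\le\beta$. In $S$ we have
$|\arg(\omega z^{1/2})|\le\theta+\beta/2$, so \eqref{eq:as} shows that
\[
\re\bigl(\omega\Ai'(z)/\Ai(z)\bigr)\to-\infty\quad\text{as } z\to\infty,\ z\in S .
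\]
The sector $S$ is convex and contains $\omega$. Thus for $w\in S$ and $x\ge0$ the
point $z=w+\omega x$ lies in $S$, and $|z|\ge\re w\ge|w|\cos\beta$. Given $N>0$,
for all sufficiently large $w\in S$ we therefore have
$\frac{d}{dx}\ln|u_w(x)|\le-N$ on the whole half-line. This gives
$\|u_w\|\le(2N)^{-1/2}|\Ai(w)|$. Hence $F(w)\to0$ as $w\to\infty$ in $S$.

\medskip\noindent\textit{Step 3.}
The ray $\arg w=-8\pi/9$ cuts the complement of $S$ into two sectors, of openings
$8\pi/9-\beta$ and $10\pi/9-\beta$. Both openings are less than $2\pi/3$, since
$\beta>4\pi/9$. By the Phragm\'en--Lindel\"of principle $F$ is bounded in the
whole plane. So it is constant, and the constant is zero by Step~2.

\medskip\noindent\textit{Step 4.}
By Airy's equation, the entire functions $G_k(w)=\int_0^\infty x^ku_wf\,dx$ satisfy
\[
G_k''(w)-wG_k(w)=\omega G_{k+1}(w).
\]
Since $G_0=G\equiv0$, they all vanish. Taking $w=0$, we see that all moments of
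$\Ai(\omega x)f(x)$ are zero. The Fourier transform of this function is entire,
owing to the decay of $\Ai(\omega x)$, and all its derivatives vanish at the
origin. Hence $\Ai(\omega x)f(x)=0$ almost everywhere, and $f=0$.
\end{proof}

\section*{Completeness for $|\arg c|=5\pi/6$}

\begin{Theorem}
The conclusion of Theorem~\ref{tm:main} also holds for $|\arg c|=5\pi/6$.
\end{Theorem}

\begin{proof}
Let $\theta=5\pi/18$ and keep the previous notation. On the upper ray of $\Gamma$
we now have $\omega t=i|\omega|s$, so this part of \eqref{eq:sup} is a Fourier
integral. By Plancherel's theorem and \eqref{eq:cubic}, its norm is at most
$Ce^{r^3/3}$. The lower ray is treated as before. Thus \eqref{eq:cond} implies
$\|u_w\|\le Ce^{r^3/3}$. Consequently $F$ has order at most $3/2$ and is
$O(|w|^{1/4})$ on the ray $\arg w=-8\pi/9$. Step~2 is valid with $\beta=\pi/3$.

On the ray $\arg w=4\pi/9+\eps$, $0\le\eps\le\pi/6$, condition \eqref{eq:cond} holds
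with $r^2=2|w|\cos(\pi/3-\eps)$. By \eqref{eq:as}, for large $w$ on this ray
$|F(w)|\le C|w|^{1/4}\exp(\kappa(\eps)|w|^{3/2})$, where
\[
\kappa(\eps)=\tfrac13\bigl(2\cos(\tfrac\pi3-\eps)\bigr)^{3/2}
-\tfrac23\cos(\tfrac\pi3-\tfrac{3\eps}2),\qquad \kappa(0)=\kappa'(0)=0 .
\]
In the sector $\Sigma$ given by $4\pi/9\le\arg w\le10\pi/9$, consider
\[
H_\sigma(w)=\frac{F(w)}{w-1}\exp\bigl(-\sigma(we^{-7\pi i/9})^{3/2}\bigr),\qquad\sigma>0 .
\]
On the sides of $\Sigma$ the exponential has modulus one, so $|H_\sigma|\le M$ there,
with $M$ independent of $\sigma$. Choose $\eps>0$ so small that
$\kappa(\eps)<\sigma\sin(3\eps/2)$. Then $H_\sigma$ is also bounded on the ray
$\arg w=4\pi/9+\eps$, which cuts $\Sigma$ into two sectors of opening less than
$2\pi/3$. By the Phragm\'en--Lindel\"of principle $H_\sigma$ is bounded in $\Sigma$,
and by the same principle $|H_\sigma|\le M$ there. Letting $\sigma\to0$, we get
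$|F(w)|\le M|w-1|$ in $\Sigma$.

The two sectors between $S$ and $\Sigma$ have openings $\pi/9$ and $5\pi/9$, so
$F(w)/(w-1)$ is bounded in them too. Hence $F$ is a polynomial. It tends to zero
in $S$, so $F\equiv0$, and Step~4 gives $f=0$.
\end{proof}

\begin{Note}
For the boundary condition $y'(0)+hy(0)=0$, $h\in\bC$, replace the denominator
$\Ai(w)$ in $F$ by $\Delta(w)=\omega\Ai'(w)+h\Ai(w)$. If $a$ is a zero of $\Delta$ of
multiplicity $m$, then $\partial_w^ku_w|_{w=a}$, $0\le k<m$, are root functions. So
$G/\Delta$ is entire whenever $f$ annihilates all root functions. By
\eqref{eq:as}, $|\Delta(w)|\ge|\Ai(w)|$ for large $w$ in each sector
$|\arg w|\le\pi-\eps$. All the estimates above therefore remain valid, and the
root functions are complete for $|\arg c|\le5\pi/6$.
\end{Note}

\end{document}
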